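\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title[Symmetry breaking and restoration]{A short proof of symmetry breaking and restoration in the Ginzburg-Landau model of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ginzburg-Landau energy of an illuminated nematic film, with coherence length $\ve$ and laser intensity $a$. Clerc, Kowalczyk and Smyrnelis proved that a global minimizer has a vortex at the edge of the illuminated disc when $a\ll\ve|\ln\ve|$, and a standard vortex at its center when $a\gg\ve|\ln\ve|^2$. We give a short proof of their theorem, based on a comparison map that makes it unnecessary to estimate the energy of the boundary layer. The proof also shows that the first regime extends to $a\ll\ve|\ln\ve|^2$, and so determines the order of the critical intensity.
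\end{abstract}

\maketitle

\section{Introduction}

A laser beam directed at a liquid crystal light valve creates a vortex. Depending on the parameters, the vortex sits either at the center of the illuminated region or at its edge, where it is called a shadow vortex \cite{shadow}. Close to the Fr\'eedericksz transition, the experiment is modelled \cite{kink,CKS} by the energy
\begin{equation}\label{energy}
E(u)=\int_{\R^2}\frac12|\nabla u|^2-\frac{\mu}{2\ve^2}|u|^2+\frac1{4\ve^2}|u|^4-\frac a\ve f\cdot u,
\qquad u\in H^1(\R^2,\R^2),
\end{equation}
with $\ve>0$ and $a\ge0$. We write $\hat x=x/|x|$, denote by $D(z;r)$ the open disc of center $z$ and radius $r$, and set $D_r=D(0;r)$. As in \cite{CKS}, the functions $\mu(x)=\mu_\rad(|x|)$ and $f(x)=f_\rad(|x|)\hat x$ are smooth on $\R^2$, and
\begin{equation}\label{hyp}
\begin{cases}
\mu\in L^\infty,\quad \mu_\rad'<0\text{ on }(0,\infty),\quad \mu_\rad(\rho)=0\text{ for some }\rho>0,\\
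f\in L^1\cap L^\infty,\quad f_\rad>0\text{ on }(0,\infty).
\end{cases}
\end{equation}
Throughout, $v=v_{\ve,a}$ is an arbitrary global minimizer of $E$. It solves
\begin{equation}\label{EL}
-\ve^2\Delta v+(|v|^2-\mu)v=\ve af.
\end{equation}
A \emph{limit point} is a point $l\in\R^2$ which is the limit of zeros of $v_{\ve,a(\ve)}$ along some sequence $\ve\to0$.

The standard vortex is the solution $\eta(x)=\eta_\rad(|x|)\hat x$ of $\Delta\eta=(|\eta|^2-1)\eta$ whose profile increases from $0$ to $1$. A smooth map $U:\R^2\to\R^2$ is \emph{minimal} if no smooth, compactly supported perturbation lowers $\int\frac12|\nabla U|^2+\frac14(1-|U|^2)^2$, the integral being taken over the support of the perturbation. By the results of Shafrir \cite{Shafrir}, Sandier \cite{Sandier} and Mironescu \cite{Mironescu}, a minimal map is either a constant of modulus one or of the form $g\eta(\cdot-s_0)$, with $g\in O(2)$ and $s_0\in\R^2$. We use this classification only to identify the limit in \eqref{profile} below.

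Our purpose is to give a simple proof of the main theorem of Clerc, Kowalczyk and Smyrnelis \cite[Theorem 1.2]{CKS}, in the following stronger form.

\begin{theorem}\label{main}
Let $a=a(\ve)>0$ be bounded, with $\ve^{1-3\gamma/2}\ln a\to0$ as $\ve\to0$ for some $\gamma\in[0,2/3)$. Put
\[
b=b(\ve)=\frac{a}{\ve|\ln\ve|^2}.
\]
\begin{itemize}
\item[(i)] There are radii $r_\ve=\rho+o(\ve^\gamma)$ such that $v$ has a zero in $D_{r_\ve}$ for all small $\ve$. The zeros outside $D_{r_\ve}$, if there are any, tend to infinity as $\ve\to0$.
\item[(ii)] To each $\rho_0\in(0,\rho)$ corresponds $b_*>0$ such that, if $\limsup_{\ve\to0}b<b_*$, all limit points satisfy $\rho_0\le|l|\le\rho$. If $b\to0$, they satisfy $|l|=\rho$.
\item[(iii)] To each $\rho_0\in(0,\rho)$ corresponds $b^*>0$ such that, if $\limsup_{\ve\to0}b>b^*$, some limit point satisfies $|l|\le\rho_0$. If $\limsup_{\ve\to0}b=\infty$, then $0$ is a limit point, and along any sequence with $b\to\infty$ it is the only one in $D_\rho$. Finally, whenever zeros $\bar x_\ve$ converge to a point $l$, there are a subsequence and $g\in O(2)$ such that
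\begin{equation}\label{profile}
v(\bar x_\ve+\ve s)\to\sqrt{\mu(l)}\;g\eta\big(\sqrt{\mu(l)}\,s\big)\quad\text{in }C^2_{\mathrm{loc}}(\R^2).
\end{equation}
\end{itemize}
\end{theorem}

In \cite{CKS}, part (ii) is proved when $a/(\ve|\ln\ve|)$ is small, a condition which forces $b\to0$. The gap left there between (ii) and (iii) is still present in the later accounts \cite{Smyrnelis,periodic}. Theorem \ref{main} closes it up to constant factors. In particular, the off-center standard vortices seen numerically in \cite{CKS} for $a\sim\ve|\ln\ve|$ cannot stay away from the circle $|x|=\rho$ as $\ve\to0$ if they are global minimizers. The uniqueness of the limit point in (iii) is also an addition to what is proved in \cite{CKS}.

A continuous map of the form $v_\rad(|x|)\hat x$ vanishes at the origin, so the radial symmetry is broken in the regime (ii). The two ends of the range of $a$ are described by \cite[Theorem 1.3]{CKS}, of which we also include a short proof.

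\begin{theorem}\label{ends}
\begin{itemize}
\item[(i)] Let $a=0$ and let $\ve$ be small. There is a smooth, positive, radial function $\sigma$ such that the global minimizers are exactly the maps $\sigma\nu$, where $\nu$ is a constant unit vector.
\item[(ii)] Let $\ve>0$ be fixed. For all sufficiently large $a$ there is only one global minimizer, and it has the form $v_\rad(|x|)\hat x$.
\end{itemize}
\end{theorem}

The difficulty in Theorem \ref{main} is familiar from the Gross-Pitaevskii theory. The Thomas-Fermi profile $\sqrt{\mu^+}$ is not in $H^1$, and the layer near $|x|=\rho$ carries an energy of order $|\ln\ve|$, as much as a vortex. In \cite{CKS}, which contains the only earlier proof we know, this energy is computed to leading order by matching upper and lower bounds. That proof also needs pointwise estimates in the layer and outside it, an extension lemma on small discs, and the classification of minimal maps in order to locate the zeros. For condensates one usually removes the layer by dividing by the positive ground state and then studying that state \cite{LM,IM}.

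Here we compare $v$ with maps whose modulus is $\sqrt\mu$ in the bulk and is $|v|$ itself in the layer and beyond. If the \emph{squares} of the two moduli are interpolated, the transition costs only $O(1)$, and the energy of the layer cancels. The energy of $v$ in the bulk is then at most of the order of the smaller of two costs: $|\ln\ve|$ for a vortex, and $1+\sqrt{a/\ve}$ for a wall across which the phase turns by $2\pi$. Parts (ii) and (iii) follow from this bound and one elementary inequality each.

Several ingredients are borrowed. The interpolation rests on the convexity of the Dirichlet integral as a function of the density \cite{BBL} and on the IMS localization identity \cite{CFKS}. Lemma \ref{zero} is the Pohozaev argument of \cite{BBH,Struwe}. From \cite{CKS} we take the maximum principle for a fixed component of $v$, the comparison with a map pointing in the direction $\hat x$, the idea of estimating on circles, the final blow-up, and the use of a positive quadratic form in Theorem \ref{ends} (ii). The reflection of one component, used for uniqueness in (iii), appears in one dimension in \cite{periodic}. No result of \cite{CKS} is assumed.

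Section \ref{general} contains the estimates common to all regimes. The theorems are proved in Section \ref{proofs}.

\section{General results for minimizers}\label{general}

Until the proof of Theorem \ref{ends}, all estimates are for small $\ve$ and bounded $a>0$. The positive constants $c$ and $C$ may change from line to line. They depend only on $\mu$, $f$, an upper bound for $a$, and the fixed discs or annuli in the statements.

\begin{lemma}\label{basic}
For all $\ve>0$ and $a\ge0$, global minimizers exist and are smooth solutions of \eqref{EL}. For $\ve\le1$ and bounded $a$,
\[
|v|\le C,\qquad |\nabla v|\le\frac C\ve,\qquad \int_{\R^2}|v|^2\le C.
\]
\end{lemma}

\begin{proof}
We have $f\in L^2$ and $\mu\le-c$ outside $D_{2\rho}$, while in $D_{2\rho}$ the quartic term controls the quadratic one. Hence $E$ is coercive on $H^1$. Its only nonconvex part, a multiple of $\int\mu^+|u|^2$, is weakly continuous, so a minimizer exists. By \eqref{EL} it belongs to $H^2(\R^2)$. Therefore it tends to $0$ at infinity, and it is smooth by elliptic regularity.

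At a maximum point of $|v|$ we have $v\cdot\Delta v\le0$, so $|v|^4\le\mu|v|^2+\ve a|f||v|$ there. This gives $|v|\le C$. Then $|\Delta v|\le C\ve^{-2}$, and the interior gradient estimate on discs of radius $\ve$ gives $|\nabla v|\le C/\ve$. Testing \eqref{EL} with $v$ yields $-\int\mu|v|^2\le\ve a\int|f||v|\le C$, which implies the last bound.
\end{proof}

We set
\[
h=\frac a\ve,\qquad W=\frac{(|v|^2-\mu)^2}{4\ve^2},\qquad e_\ve=\frac12|\nabla v|^2+W,
\]
and measure the energy in the bulk by
\[
J(R)=\int_{D_R}e_\ve+h\big(|f||v|-f\cdot v\big),\qquad 0<R<\rho.
\]
Both terms of the integrand are nonnegative. The next lemma is the main step.

\begin{lemma}\label{upper}
For each $R\in(0,\rho)$ we have $J(R)\le C\big(1+\min\{|\ln\ve|,\sqrt h\}\big)$.
\end{lemma}

\begin{proof}
\emph{The modulus.} Taking the cosine and sine of a cutoff function, we fix smooth $\alpha,\beta\ge0$ such that $\alpha^2+\beta^2=1$, $\beta=1$ on $D_R$, and $\beta$ has compact support in $D_\rho$. Let
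\[
w=\sqrt{\alpha^2|v|^2+\beta^2\mu}.
\]
By Lemma \ref{basic}, $w\le C$ and $\int w^2\le C$. Since $w$ is the length of the vector $(\alpha v,\beta\sqrt\mu)\in\R^3$, it belongs to $H^1$, and an integration by parts gives
\begin{equation}\label{kin}
\begin{aligned}
\int|\nabla w|^2\le\int|\nabla(\alpha v)|^2+C
&=\int\big(\alpha^2|\nabla v|^2-\alpha\Delta\alpha\,|v|^2\big)+C\\
&\le\int\alpha^2|\nabla v|^2+C.
\end{aligned}
\end{equation}
Next, $w^2-\mu=\alpha^2(|v|^2-\mu)$, so
\begin{equation}\label{pot}
W-\frac{(w^2-\mu)^2}{4\ve^2}=(1-\alpha^4)W\ge\beta^2W.
\end{equation}
Finally, $w\ge\alpha^2|v|+\beta^2\sqrt\mu$ by concavity of the square root. Since $\mu\ge c$ on the support of $\beta$,
\begin{equation}\label{force}
h|f|(|v|-w)\le h|f|\beta^2(|v|-\sqrt\mu)\le Ca\beta^2\sqrt W\le\beta^2\big(\tfrac12W+C\big).
\end{equation}
For scalar or vector valued $u$, let $F(u)$ denote the integral \eqref{energy} with $f\cdot u$ replaced by $|f||u|$. Then \eqref{kin}--\eqref{force} give $F(v)-F(w)\ge\frac12\int\beta^2e_\ve-C$, and hence
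\[
E(v)=F(v)+h\int\big(|f||v|-f\cdot v\big)\ge F(w)+\tfrac12J(R)-C.
\]
On the other hand, if $m:\R^2\to\R^2$ is Lipschitz and $|m|=1$, then
\[
E(wm)=F(w)+\int\tfrac12w^2|\nabla m|^2+hw\big(|f|-f\cdot m\big).
\]
From $E(v)\le E(wm)$ we conclude that
\begin{equation}\label{key}
J(R)\le C+\int_{\R^2}w^2|\nabla m|^2+2hw\big(|f|-f\cdot m\big).
\end{equation}

\emph{A vortex.} Inequality \eqref{key} also holds for $m=x/\max(|x|,\ve)$. Indeed, $|m|=1$ outside $D_\ve$, while in $D_\ve$ we have $w=\sqrt\mu$ and all the integrands are $O(\ve^{-2})$. Since $f\cdot\hat x=|f|$, we get
\[
J(R)\le C+\int_{|x|>\ve}\frac{w^2}{|x|^2}\le C|\ln\ve|.
\]

\emph{A wall.} A constant $m$ gives $J(R)\le C(1+h)$, which is enough for the theorem as stated in \cite{CKS}. To improve $h$ to $\sqrt h$, let $\delta=h^{-1/2}$ and $G=w^2+|f|$. As $G$ is bounded in $L^1\cap L^\infty$, we have $\int G/|x|\le C$. A given point $x$ lies in the strip $\{|x\cdot\nu|<\delta\}$ for a proportion at most $\delta/|x|$ of the unit vectors $\nu$. By averaging, one such strip $S$ satisfies $\int_SG\le C\delta$. Choose the axes so that $S=\{|x_2|<\delta\}$, let $\theta\in(-\pi,\pi]$ be the polar angle, and take
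\[
m=(\cos\phi,\sin\phi),\qquad \phi=\theta\min\{1,|x_2|/\delta\}.
\]
The function $\phi$ is continuous, and $|\nabla\phi|\le(1+\pi)/\delta$ almost everywhere. Outside $S$ we have $m=\hat x$ and $|\nabla m|^2=|x|^{-2}\le(\delta|x|)^{-1}$. Thus \eqref{key} gives
\[
J(R)\le C+C(\delta^{-2}+h)\int_SG+\frac1\delta\int_{\R^2}\frac G{|x|}\le C(1+\sqrt h).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{ends}}\label{proofs}

We find zeros by the following consequence of Brouwer's theorem:
\begin{equation}\label{brouwer}
\text{if $v\cdot x>0$ on $\partial D_r$, then $v$ has a zero in $D_r$.}
\end{equation}
Otherwise $-rv/|v|$ would map $\overline{D_r}$ continuously into itself without a fixed point.

\subsection*{Proof of Theorem \ref{main} (i)}
Outside the illuminated disc, a barrier shows that $v$ points outwards.

\begin{lemma}\label{outside}
Let $d_\ve=(\ve|\ln(\ve a)|)^{2/3}$. For each $R>\rho$ there is $C_R$ such that, for small $\ve$, we have $v(z)\cdot z>0$ whenever $\rho+C_Rd_\ve\le|z|\le R$.
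\end{lemma}

\begin{proof}
Let $|z|=\rho+2d\le R$ with $d>0$. On $B=D(z;d)$ we have $x\cdot\hat z\ge\rho+d$ and $|x|\le2R$. By \eqref{hyp} and Lemma \ref{basic}, there is $\kappa=\kappa(R)>0$ such that
\[
f\cdot\hat z\ge c,\qquad \kappa^2d\le|v|^2-\mu\le C\qquad\text{in }B.
\]
Let $\mathcal L=-\ve^2\Delta+|v|^2-\mu$. By \eqref{EL}, for a small constant $c_1>0$ the function $p=v\cdot\hat z-c_1\ve a$ satisfies $\mathcal Lp\ge0$ and $p\ge-C$ in $B$. The function
\[
H(x)=\cosh k(x_1-z_1)+\cosh k(x_2-z_2),\qquad k=\kappa\sqrt d/\ve,
\]
satisfies $\mathcal LH\ge0$ in $B$ and $H\ge\frac12\exp(kd/2)$ on $\partial B$. The maximum principle gives $p+2C\exp(-kd/2)H\ge0$ in $B$. At the center this reads
\[
v(z)\cdot\hat z\ge c_1\ve a-4C\exp\Big(-\frac{\kappa d^{3/2}}{2\ve}\Big).
\]
Since $\ve a$ is small, the right side is positive once $d/d_\ve$ exceeds a constant.
\end{proof}

The hypothesis on $a$ and the inequality $\gamma<2/3$ give $d_\ve=o(\ve^\gamma)$. Put $r_\ve=\rho+C_{2\rho}d_\ve$. By Lemma \ref{outside} and \eqref{brouwer}, $v$ has a zero in $D_{r_\ve}$ and none in $\{r_\ve\le|x|\le2\rho\}$. For each fixed $R>2\rho$, the lemma also excludes zeros from $\{2\rho\le|x|\le R\}$ when $\ve$ is small. \qed

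\subsection*{Proof of Theorem \ref{main} (ii)}
A zero in the bulk has a logarithmic cost.

\begin{lemma}\label{zero}
Let $0<\rho_0<R<\rho$. If $\ve$ is small and $v$ vanishes at a point $z\in D_{\rho_0}$, then $J(R)\ge c|\ln\ve|$.
\end{lemma}

\begin{proof}
The gradient bound gives $|v|^2\le\mu/2$ on $D(z;c\ve)$, so $\int_{D(z;\ve)}W\ge c_0$ for a constant $c_0>0$. Let $y=x-z$, and consider the vector field with components $X_i=y_ie_\ve-\partial_iv\cdot(y\cdot\nabla)v$. By \eqref{EL} and Lemma \ref{basic},
\[
\operatorname{div}X=2W+hf\cdot(y\cdot\nabla)v-\frac{|v|^2-\mu}{2\ve^2}\,y\cdot\nabla\mu\ge2W-\frac{C|y|}{\ve^2}\qquad\text{in }D_R.
\]
On $\partial D(z;r)$ the normal component of $X$ is $r(e_\ve-|\partial_rv|^2)\le re_\ve$. Hence, for $\ve\le r\le\ve^{3/4}$ and small $\ve$,
\[
r\int_{\partial D(z;r)}e_\ve\ge2c_0-\frac{Cr^3}{\ve^2}\ge c_0.
\]
Dividing by $r$ and integrating over this range, we get $J(R)\ge\frac{c_0}4|\ln\ve|$.
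\end{proof}

Every limit point satisfies $|l|\le\rho$, by (i). Suppose that $|l|<\rho_0$, and let $R=(\rho_0+\rho)/2$. Along a sequence $\ve\to0$, Lemmas \ref{zero} and \ref{upper} give
\[
c|\ln\ve|\le J(R)\le C(1+\sqrt h)=C\big(1+\sqrt b\,|\ln\ve|\big).
\]
Thus $\limsup b\ge b_*:=(c/C)^2$, which proves the first assertion. When $b\to0$ it applies to every $\rho_0<\rho$, so $|l|=\rho$. \qed

\subsection*{Proof of Theorem \ref{main} (iii)}
When $b$ is large, $v$ is uniformly close to $\sqrt\mu\,\hat x$ on suitable circles.

\begin{lemma}\label{circle}
Let $A=\{t\le|x-z|\le2t\}$, with $t>0$, be a fixed annulus contained in $D_\rho\setminus\{0\}$. If $\ve$ is small and $h\ge1$, there is $r\in[t,2t]$ such that
\[
|v-\sqrt\mu\,\hat x|^2\le\frac C{\sqrt b}\qquad\text{on }\partial D(z;r).
\]
\end{lemma}

\begin{proof}
Let $u=v-\sqrt\mu\,\hat x$. On $A$ both $\mu$ and $|f|$ are bounded below by positive constants, so
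\[
|u|^2=(|v|-\sqrt\mu)^2+2\sqrt\mu\,(|v|-v\cdot\hat x)\le C\ve^2W+C\big(|f||v|-f\cdot v\big).
\]
Choose $R<\rho$ with $A\subset D_R$. Since $h\ve^2\le C$, Lemma \ref{upper} gives
\begin{equation}\label{annulus}
\int_Ah|u|^2+|\nabla u|^2\le C(1+J(R))\le C|\ln\ve|.
\end{equation}
In polar coordinates about $z$ we have, on each circle in $A$,
\[
\max|u|^2\le\int_0^{2\pi}\big(|u|^2+2|u||\partial_\theta u|\big)\dd\theta
\le\frac1{\sqrt h}\int_0^{2\pi}\big(2h|u|^2+|\partial_\theta u|^2\big)\dd\theta.
\]
By \eqref{annulus}, the mean of the right side over $r\in[t,2t]$ is at most $C|\ln\ve|/\sqrt h=C/\sqrt b$.
\end{proof}

\emph{Existence of the zero.} Apply the lemma with $z=0$ and $t=\rho_0/2$, and set $b^*=(C/\mu_\rad(\rho_0))^2$. If $b>b^*$ and $\ve$ is small, then $h\ge1$, and $|v-\sqrt\mu\,\hat x|<\sqrt\mu$ on a circle $\partial D_r$ with $r\le\rho_0$. On that circle $v\cdot x>0$, so $v$ has a zero in $D_{\rho_0}$ by \eqref{brouwer}. This proves the first assertion. Along a sequence with $b\to\infty$ the argument applies to every $\rho_0$, so a zero of least modulus tends to $0$.

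\emph{Uniqueness of the limit point.} Consider such a sequence, and let $0<|z|<\rho$. Fix $t>0$ with $\overline{D(z;2t)}\subset D_\rho\cap\{x\cdot\hat z>0\}$. By Lemma \ref{circle}, the component $p=v\cdot\hat z$ is eventually positive on the boundary of a disc $B=D(z;r)$ with $t\le r\le2t$. Replacing this component by $|p|$ in $B$ lowers $E$ by $h\int_B(f\cdot\hat z)(|p|-p)$. Since $f\cdot\hat z>0$ in $B$, minimality forces $p\ge0$ there. A zero of $v$ in $B$ would then be a minimum point of $p$, whereas \eqref{EL} gives $\Delta p=-hf\cdot\hat z<0$ at such a point. Hence $z$ is not a limit point along this sequence.

\emph{The profile.} Let $v(\bar x_\ve)=0$ and $\bar x_\ve\to l$, so that $|l|\le\rho$ by (i). By Lemma \ref{basic}, equation \eqref{EL} and Schauder estimates, a subsequence of $V_\ve(s)=v(\bar x_\ve+\ve s)$ converges in $C^2_{\mathrm{loc}}$ to a bounded solution $V$ of $\Delta V=(|V|^2-\mu(l))V$, with $V(0)=0$. In the variable $s$, the density of $E$ is
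\[
\tfrac12|\nabla V_\ve|^2-\tfrac12\mu(\bar x_\ve+\ve s)|V_\ve|^2+\tfrac14|V_\ve|^4-\ve af(\bar x_\ve+\ve s)\cdot V_\ve.
\]
We compare $V_\ve$ with $V_\ve+\varphi$, where $\varphi\in C_c^\infty$, and pass to the limit. This shows that $V$ minimizes $\int\frac12|\nabla V|^2+\frac14(|V|^2-\mu(l))^2$ under compactly supported perturbations.

If $|l|<\rho$, the map $\mu(l)^{-1/2}V(\mu(l)^{-1/2}\,\cdot)$ is therefore minimal, and it vanishes at the origin. By the classification stated in the introduction it equals $g\eta$, which is \eqref{profile}. If $|l|=\rho$, then $|V|^2$ is bounded and subharmonic in the plane, hence constant. So $V=0$, and \eqref{profile} holds again. \qed

\subsection*{Proof of Theorem \ref{ends} (i)}
With $\beta$ as in Lemma \ref{upper}, the map $(\beta\sqrt\mu,0)$ has negative energy for small $\ve$. Thus $0$ is not a minimizer. Given two minimizers $u$ and $v$, we again interpolate the squares, setting $w=\sqrt{(|u|^2+|v|^2)/2}$. Then $|\nabla w|^2\le\frac12(|\nabla u|^2+|\nabla v|^2)$, and
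\[
E\big((w,0)\big)\le\min E-\frac1{16\ve^2}\int\big(|u|^2-|v|^2\big)^2.
\]
Hence all minimizers have the same modulus $\sigma$, which is radial by the rotation invariance of $E$. Moreover $(\sigma,0)$ is a minimizer, so $\sigma$ is smooth, and it is positive by the strong maximum principle. Finally,
\[
0=E(v)-E\big((\sigma,0)\big)=\frac12\int\sigma^2|\nabla(v/\sigma)|^2,
\]
so $v/\sigma$ is a constant unit vector. All the maps $\sigma\nu$ have the same energy. \qed

\subsection*{Proof of Theorem \ref{ends} (ii)}
Now $\ve$ is fixed, $a\to\infty$, and the constants do not depend on $a$. Let $V_0=(\ve|f|)^{1/3}\hat x\in L^4$ and
\[
\Phi(V)=\int\tfrac14\big(|V|^2-|V_0|^2\big)^2+\tfrac12|V_0|^2|V-V_0|^2.
\]
Expanding the squares and using $|V_0|^2V_0=\ve f$, we find
\[
\ve^2a^{-4/3}E(a^{1/3}V)+\frac34\int|V_0|^4=\Phi(V)+\frac{a^{-2/3}}2\int\big(\ve^2|\nabla V|^2-\mu|V|^2\big).
\]
Since $\int\mu|V|^2\le C+\Phi(V)$, minimality gives $\limsup\Phi(a^{-1/3}v)\le\Phi(\varphi)$ for each $\varphi\in C_c^\infty$. Letting $\varphi\to V_0$ in $L^4$, we obtain $\Phi(a^{-1/3}v)\to0$. As $V_0\ne0$ almost everywhere, $|v|\to\infty$ in measure on $D_{2\rho}$.

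Put $\lambda=-\mu_\rad(2\rho)>0$ and $Q=(\mu+\lambda-\frac12|v|^2)^+$. The function $Q$ is uniformly bounded, vanishes outside $D_{2\rho}$, and tends to $0$ in measure. So $\|Q\|_{L^2}\to0$. Let $u$ be another minimizer and $\psi=u-v$. We subtract the two equations \eqref{EL}, test with $\psi$, and use
\[
(|u|^2u-|v|^2v)\cdot\psi=\tfrac12(|u|^2+|v|^2)|\psi|^2+\tfrac12(|u|^2-|v|^2)^2\ge\tfrac12|v|^2|\psi|^2.
\]
Together with the embedding $H^1\subset L^4$, this yields
\[
\int\ve^2|\nabla\psi|^2+\lambda|\psi|^2\le\int Q|\psi|^2\le C\|Q\|_{L^2}\|\psi\|_{H^1}^2.
\]
Thus $\psi=0$ for large $a$. Since $g^{-1}v(g\,\cdot)$ is a minimizer for every $g\in O(2)$, uniqueness gives $v(gx)=gv(x)$. Taking for $g$ the reflection that fixes $x$ shows that $v(x)$ is parallel to $x$, and the rotations then give $v=v_\rad(|x|)\hat x$. \qed

\begin{thebibliography}{99}

\bibitem{shadow} R. Barboza et al., \emph{Light-matter interaction induces a shadow vortex}, Phys. Rev. E \textbf{93} (2016), 050201.

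\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, \emph{The Thomas-Fermi-von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. \textbf{79} (1981), 167--180.

\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg-Landau vortices}, Birkh\"auser, Boston, 1994.

\bibitem{kink} M. G. Clerc, J. D\'avila, M. Kowalczyk, P. Smyrnelis and E. Vidal-Henriquez, \emph{Theory of light-matter interaction in nematic liquid crystals and the second Painlev\'e equation}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1610.03044.

\bibitem{CKS} M. G. Clerc, M. Kowalczyk and P. Smyrnelis, \emph{Symmetry breaking and restoration in the Ginzburg-Landau model of nematic liquid crystals}, J. Nonlinear Sci. \textbf{28} (2018), 1079--1107; arXiv:1706.03134.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger operators}, Springer, Berlin, 1987.

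\bibitem{IM} R. Ignat and V. Millot, \emph{The critical velocity for vortex existence in a two-dimensional rotating Bose-Einstein condensate}, J. Funct. Anal. \textbf{233} (2006), 260--306.

\bibitem{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg-Landau type energy with discontinuous constraint}, J. Anal. Math. \textbf{77} (1999), 1--26.

\bibitem{Mironescu} P. Mironescu, \emph{Les minimiseurs locaux pour l'\'equation de Ginzburg-Landau sont \`a sym\'etrie radiale}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323} (1996), 593--598.

\bibitem{Sandier} E. Sandier, \emph{Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{128} (1998), 349--358.

\bibitem{Shafrir} I. Shafrir, \emph{Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\R^2$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{318} (1994), 327--331.

\bibitem{Smyrnelis} P. Smyrnelis, \emph{Vortex solutions in the Ginzburg-Landau-Painlev\'e theory of phase transition}, arXiv:1911.10593.

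\bibitem{periodic} P. Smyrnelis, M. G. Clerc, M. Diaz-Zuniga and M. Kowalczyk, \emph{Energy minimizers in a periodic phase transition model of light-matter interaction in nematic liquid crystals}, arXiv:2510.17291.

\bibitem{Struwe} M. Struwe, \emph{On the asymptotic behavior of minimizers of the Ginzburg-Landau model in 2 dimensions}, Differential Integral Equations \textbf{7} (1994), 1613--1624.

\end{thebibliography}

\end{document}
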